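\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\Ke}{\mathcal{K}_\varepsilon}
\newcommand{\KG}{\mathcal{K}_{\mathcal{G}}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}

\begin{document}

\begin{center}
{\bf\LARGE A short proof that D(2) complexes\\[2mm] are plus constructions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf MSC}: 57M20, 19D06, 57M05 \hfill
{\bf Keywords}: D(2) problem, plus construction

\begin{quote}
Mannan proved that every finite connected 3--complex of cohomological
dimension at most 2 is homotopy equivalent to a plus construction on a finite
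Cayley complex. We give a simpler proof. A left inverse of the third boundary
map is written directly into the existing relators, and the theorem then
follows from $\partial\partial=0$.
\end{quote}

\section{Introduction}

Cohomology with local coefficients gives a lower bound for the dimension of
the complexes in a homotopy type. For finite complexes the bound is attained
whenever it differs from 2, by work of Wall \cite{Wall}, Stallings \cite{Stal}
and Swan \cite{Swan}. Call a finite connected 3--complex $X$ a \emph{D(2)
complex} if $H^3(X;\beta)=0$ for every coefficient bundle $\beta$. The
remaining case is Wall's D(2) problem:

\medskip
{\bf Does every D(2) complex have the homotopy type of a finite 2--complex?}
\medskip

The answer is yes for various fundamental groups (see \cite{John},
\cite{Hamb}). A counterexample was announced in October 2026 \cite{Open}.
Examples with six cells followed in \cite{BBMN}, conditionally on \cite{Open},
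and by an independent method in \cite{Ivan}. We do not rely on these preprints.

The example in \cite{Ivan} is obtained from a finite Cayley complex by
Quillen's plus construction. Mannan \cite[Theorem 3.4]{Mann} had shown that, up
to homotopy, every D(2) complex is of this form; see \cite{JSY} and \cite{JiYe}
for later work in this direction. Our purpose is to simplify the proof of his
theorem.

Mannan's argument is the only earlier one known to us. It begins by choosing a
left inverse $\phi$ of the boundary map $\partial_3$ and adding one disk for
each 3--cell, and we keep both of these ideas. It continues by choosing a basis
for a stabilization of $\ker\phi$, realizing this basis by a second family of
2--cells, and cancelling those by a second family of 3--cells obtained from the
Hurewicz theorem. Two separate calculations then show that the relevant
subgroup is perfect and that the relative homology vanishes.

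We instead use $\phi$ to alter the relators that are already there, in such a
way that collapsing the added disks undoes the alteration. No basis has to be
found, neither of the second families of cells is needed, and no homology class
has to be represented by a sphere. A one-line calculation shows that the
relative boundary map is the identity, which gives both perfectness and the
vanishing of relative homology.

The ingredients are classical. Using a splitting to move a module from degree 3
to degree 1 is the algebra behind Whitehead's cell trading (see \cite{Cohe}).
Hambleton \cite[Lemma 2.1]{Hamb} uses the same splitting, and also carries the
3--cells along an equivalence of 2--skeleta, to show that a D(2) complex
becomes homotopy equivalent to a 2--complex after wedging with 2--spheres.

In \S2 we recall how to recognize a plus construction. The proof of Mannan's
theorem is in \S3. In \S4 we recover his reformulation of the D(2) problem.

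\bigskip
We first fix conventions. An $n$--complex is a CW complex of dimension at most
$n$. The Cayley complex $\Ke$ of a presentation $\varepsilon$ has one vertex, a
1--cell for each generator and a 2--cell for each relator. For a connected
complex $Z$ with $G=\pi_1(Z)$, we write $C_*(Z)$ for the cellular chain complex
of the universal cover $\tilde Z$, a complex of free left $\ZG$--modules. If
$Y\subset Z$ is a subcomplex with preimage $\hat Y\subset\tilde Z$, then
$C_*(Z,Y)$ is the cellular chain complex of $(\tilde Z,\hat Y)$.

Suppose that the 2--skeleton $Z^{(2)}$ is a Cayley complex, and fix a vertex of
$\tilde Z$. A word $w$ in the generators lifts to a path starting at this
vertex, and $\partial w\in C_1(Z)$ denotes the chain of this path (the Fox
differential \cite{Fox}). The chains of the generators form a basis of
$C_1(Z)$. We lift the 2--cell of a relator $R$ so that its boundary is
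$\partial R$. The rule $\partial(uv)=\partial u+u\,\partial v$ gives, for any
word $w$,
\begin{equation}\label{fox}
\partial(uv)=\partial u+\partial v,\qquad
\partial(wu^{\pm1}w^{-1})=\pm w\,\partial u
\qquad\text{if $u=v=1$ in $G$.}
\end{equation}

Our homotopy equivalences come from two textbook facts.
\begin{itemize}
\item[(A)] Collapsing a contractible subcomplex to a point is a homotopy
equivalence \cite[Proposition 0.17]{Hatc}.
\item[(B)] Let $q\colon W\to V$ be a homotopy equivalence. Attach finitely many
$k$--cells to $W$ along maps $\psi_i$, and to $V$ along maps
$\alpha_i\simeq q\psi_i$. Extend $q$ over the $i$th cell by following the
homotopy on a collar of its boundary and stretching the rest over the
corresponding cell. This extension is a homotopy equivalence
\cite[Lemmas 3.6 and 3.7]{Miln}.
\end{itemize}

\section{Plus constructions on a Cayley complex}

The material in this section is standard. Let $\varepsilon$ be a finite
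presentation of a group $E$, and put $Y=\Ke$. As in \cite{Mann}, a normal
subgroup of $E$ is \emph{finitely closed} if it is the normal closure of a
finite set.

\begin{thm}[Quillen; see {\cite[Theorem 5.2.2]{Rose}}]\label{quillen}
For each perfect normal subgroup $K\lhd E$ there is a connected complex
$Z\supset Y$ such that $E\to\pi_1(Z)$ is onto with kernel $K$, and
$H_*(Z,Y;\beta)=0$ for every coefficient bundle $\beta$ on $Z$. Any two such
complexes are homotopy equivalent relative to $Y$.
\end{thm}

Any such $Z$ is called the plus construction with respect to $K$, and is
written $\Ke^+$. We need Theorem \ref{quillen} only to justify this notation.

\begin{lem}\label{recog}
Let $Z$ be obtained from $Y$ by attaching 2--cells and 3--cells, and let
$K\lhd E$ be the normal closure of the attaching loops of these 2--cells. If
the boundary map $C_3(Z,Y)\to C_2(Z,Y)$ is an isomorphism, then $K$ is perfect
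and $Z=\Ke^+$ with respect to $K$.
\end{lem}

\begin{proof}
By van Kampen's theorem $E\to\pi_1(Z)$ is onto with kernel $K$. The complex
$C_*(Z,Y)$ consists of a single isomorphism, so its homology vanishes with any
coefficients. Finally, $\hat Y$ is the connected cover of $Y$ with fundamental
group $K$, and the exact sequence
$$0=H_2(\tilde Z,\hat Y)\to H_1(\hat Y)\to H_1(\tilde Z)=0$$
shows that $K/[K,K]=H_1(\hat Y)=0$.
\end{proof}

The following converse to the main theorem is \cite[Corollary 2.5]{Mann}. It is
used only in \S4.

\begin{cor}\label{converse}
If $K\lhd E$ is perfect and finitely closed, then $\Ke^+$ can be taken to be a
D(2) complex, with $C_*(\Ke^+)$ chain homotopy equivalent to
$\Z[E/K]\otimes_E C_*(\Ke)$.
\end{cor}

\begin{proof}
Form $W$ by attaching 2--cells to $Y$ along finitely many normal generators of
$K$. The preimage $\hat Y\subset\tilde W$ has $H_1(\hat Y)=K/[K,K]=0$, so the
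map $\pi_2(W)\cong H_2(\tilde W)\to H_2(\tilde W,\hat Y)=C_2(W,Y)$ is onto.
Attach 3--cells along preimages of the basis elements. The resulting finite
complex $Z$ satisfies the hypothesis of Lemma \ref{recog}. As $C_*(Z,Y)$ is
contractible, $C_*(Z)$ is chain homotopy equivalent to its 2--dimensional
subcomplex $\Z[E/K]\otimes_E C_*(Y)$. In particular $H^3(Z;\beta)=0$ for all
$\beta$.
\end{proof}

\section{3--complexes of cohomological dimension 2}

Let $X$ be a D(2) complex with $m$ 2--cells and $t$ 3--cells, and put
$G=\pi_1(X)$. Collapse a maximal tree and deform the attaching maps of the
2--cells to edge loops. By (A) and (B) we may thus assume that $X^{(2)}$ is the
Cayley complex of a presentation
$$G=\langle g_1,\dots,g_n \mid R_1,\dots,R_m\rangle .$$
Write $C_*(X)$ as
$$F_3\xrightarrow{\partial_3}F_2\xrightarrow{\partial_2}F_1
\xrightarrow{\partial_1}F_0,$$
with cellular bases $\bb_1,\dots,\bb_t$ of $F_3$ and $\be_1,\dots,\be_m$ of
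$F_2$. Since $H^3(X;F_3)=0$, the identity of $F_3$ is a coboundary. That is,
there is a $\ZG$--linear map
$$\phi\colon F_2\to F_3\qquad\text{with}\qquad\phi\partial_3=1 .$$

Take new letters $y_1,\dots,y_t$. Each $\phi(\be_j)$ is a finite sum of terms
$\pm w\bb_i$, where $w$ is a word in $g_1,\dots,g_n$. Replace each term
$\pm w\bb_i$ by the word $wy_i^{\pm1}w^{-1}$, and let $U_j$ be the product of
these words in any order. The required presentation is
$$\varepsilon=\langle g_1,\dots,g_n,\,y_1,\dots,y_t \mid
R_1U_1^{-1},\dots,R_mU_m^{-1}\rangle .$$
Let $E$ be the group it presents and let $K\lhd E$ be the normal closure of
$y_1,\dots,y_t$. Form $W$ from $\Ke$ by attaching a 2--cell $d_i$ along each
loop $y_i$.

\begin{lem}\label{equiv}
One can attach $t$ 3--cells to $W$ so that the resulting complex $Z$ has a
homotopy equivalence $q\colon Z\to X$. The map $q$ is the identity on the
$g_k$ and collapses the $y_i$ and $d_i$ to the vertex. On chains it sends the
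2--cell of $R_jU_j^{-1}$ to $\be_j$ and the $i$th 3--cell to $\bb_i$.
\end{lem}

\begin{proof}
The closed cells $d_i$ form a wedge of disks $D\subset W$, so $W\to W/D$ is a
homotopy equivalence by (A). The 1--skeleton of $W/D$ is $X^{(1)}$. Collapsing
$D$ turns each factor $wy_i^{\pm1}w^{-1}$ of $U_j$ into $ww^{-1}$, so the
attaching loop of the $j$th 2--cell of $W/D$ is homotopic to $R_j$ in
$X^{(1)}$, keeping the basepoint fixed. Hence (B) gives a homotopy equivalence
$W/D\to X^{(2)}$ which fixes $X^{(1)}$ and, on chains, sends the $j$th 2--cell
to $\be_j$. Let $q\colon W\to X^{(2)}$ be the composite.

Let $\alpha_i\colon S^2\to X^{(2)}$ be the attaching maps of the 3--cells of
$X$, and let $p$ be a homotopy inverse of $q$. Form $Z$ by attaching 3--cells
to $W$ along the maps $p\alpha_i$. By (B), $q$ extends to a homotopy
equivalence $Z\to X$ which sends a suitable lift of the $i$th 3--cell to
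$\bb_i$.
\end{proof}

Identify $\pi_1(Z)$ with $G$ by means of $q$, so that each $y_i$ is trivial in
$G$. The 3--cells, the $d_i$ and the $y_i$ span three free modules of rank $t$.
Identify each of them with $F_3$ by matching its $i$th basis element with
$\bb_i$. Then $C_*(Z)$ takes the form
$$F_3\xrightarrow{\partial_3'}F_2\oplus F_3\xrightarrow{\partial_2'}
F_1\oplus F_3\longrightarrow F_0 ,$$
where $F_2$ is spanned by the 2--cells of $\Ke$.

\begin{lem}\label{identity}
The boundary map $C_3(Z,\Ke)\to C_2(Z,\Ke)$ is the identity of $F_3$.
\end{lem}

\begin{proof}
Call this map $\theta$; it is the second component of $\partial_3'$. By Lemma
\ref{equiv}, the chain map $q_*$ is the identity in degree 3 and the projection
onto $F_2$ in degree 2. Hence
$$\partial_3'b=(\partial_3b,\ \theta b)\qquad(b\in F_3).$$
By \eqref{fox} and the choice of $U_j$ we have
$\partial(R_jU_j^{-1})=\partial R_j-\partial U_j=(\partial_2\be_j,-\phi\be_j)$,
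while the boundary of $d_i$ is $\partial y_i=(0,\bb_i)$. Hence
$$\partial_2'(x,z)=(\partial_2x,\ z-\phi x)\qquad(x\in F_2,\ z\in F_3).$$
The second component of $\partial_2'\partial_3'=0$ now reads
$\theta=\phi\partial_3=1$.
\end{proof}

By Lemmas \ref{identity} and \ref{recog}, $K$ is perfect and $Z=\Ke^+$ with
respect to $K$. By Lemma \ref{equiv}, $Z\simeq X$. This proves Mannan's
theorem, together with an explicit description of the subgroup.

\begin{thm}\label{main}
Every finite connected 3--complex $X$ with $H^3(X;\beta)=0$ for all coefficient
bundles $\beta$ is homotopy equivalent to $\Ke^+$, where $\varepsilon$ is a
finite presentation of a group $E$ and the plus construction is with respect to
a finitely closed perfect normal subgroup $K\lhd E$.

If $X$ has $m$ 2--cells and $t$ 3--cells, one can arrange that $\varepsilon$
has $m$ relators and that $K$ is the normal closure of $t$ of its generators.
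\end{thm}

\begin{rem}
The elements $(\be_j-\partial_3\phi\be_j,\,-\phi\be_j)$ form a basis of
$\ker\phi\oplus F_3$, and their images under $\partial_2\oplus1$ are the
boundaries of our relators. So $\ZG\otimes_EC_*(\Ke)$ is the chain complex that
the method of \cite[\S3]{Mann} gives for one choice of basis. The saving comes
from realizing it by the words $R_jU_j^{-1}$, which can replace the $R_j$
outright. As a result $Z$ has $t$ pairs of cells outside $\Ke$, where the
complex in \cite{Mann} has $m+t$.
\end{rem}

\begin{exa}
Let $X$ be the contractible complex obtained from the Cayley complex of
$\langle g\mid g^2,g^3\rangle$ by attaching a 3--cell with
$\partial_3\bb=2\be_2-3\be_1$. Take $\phi(\be_1)=3\bb$ and $\phi(\be_2)=5\bb$.
Since $G$ is trivial, $3\bb=4\bb-g^{-1}\bb$, so we may take
$U_1=y^4g^{-1}y^{-1}g$ and $U_2=y^5$. Then
$$K=E=\langle g,y\mid (gy)^2=g^3=y^5\rangle$$
is the binary icosahedral group. The choice $\phi(\be_1)=\phi(\be_2)=-\bb$ and
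$U_1=U_2=y^{-1}$ gives $E=1$ instead. Thus $E$ depends on the choices made.
\end{exa}

\section{Consequences for the D(2) problem}

The applications in \cite[\S4]{Mann} use only the statement of the main
theorem, so they all follow from Theorem \ref{main} as before. For completeness
we include the reduction of the D(2) problem \cite[Theorem 4.2]{Mann}. In view
of the announced counterexamples, we state it for one group at a time.

Fix a finitely presented group $G$. Call $(\varepsilon,K)$ a \emph{pair over
$G$} if $\varepsilon$ is a finite presentation of a group $E$, and $K\lhd E$ is
perfect and finitely closed with $E/K\cong G$.

\begin{thm}[Mannan]
These three conditions on $G$ are equivalent.
\begin{itemize}
\item[i)] Every D(2) complex with fundamental group $G$ is homotopy equivalent
to a finite 2--complex.
\item[ii)] For every pair over $G$, the complex $\Ke^+$ is homotopy equivalent
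to a finite 2--complex.
\item[iii)] For every pair over $G$, there is a finite presentation
$\mathcal G$ of $E/K$ such that $C_*(\KG)$ and $\Z[E/K]\otimes_EC_*(\Ke)$ are
chain homotopy equivalent over $\Z[E/K]$.
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{converse} gives i)$\Rightarrow$ii), and Theorem \ref{main} gives
ii)$\Rightarrow$i). A finite connected 2--complex is homotopy equivalent to a
finite Cayley complex, so Corollary \ref{converse} also gives
ii)$\Rightarrow$iii).

For iii)$\Rightarrow$ii) we use the usual realization argument (compare
\cite[Appendix B]{John}). Put $Z=\Ke^+$. By iii) and Corollary \ref{converse}
there is a chain homotopy equivalence $h\colon C_*(\KG)\to C_*(Z)$. Choose a
cellular map $f\colon\KG\to Z$ inducing the identity of $E/K$. After replacing
$h$ by $-h$ if necessary, $h$ and $f_*$ agree on $H_0=\Z$. Since $C_*(\KG)$ is
free and $H_1(\tilde Z)=0$, we can change $h$ by a chain homotopy so that it
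equals $f_*$ in degrees 0 and 1. Then $h-f_*$ sends each 2--cell to an element
of $H_2(\tilde Z^{(2)})\cong\pi_2(Z^{(2)})$. Altering $f$ inside each 2--cell
by the corresponding sphere gives $f_*=h$. Now $f$ induces isomorphisms on
$\pi_1$ and on the homology of universal covers, so it is a homotopy
equivalence by Whitehead's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMN} L. Bartholdi, M. R. Bridson, R. Mikhailov and J. Nicholson,
\emph{Two-generator presentations with a relation gap}, arXiv:2610.23637.

\bibitem{Cohe} M. M. Cohen, \emph{A course in simple-homotopy theory}, Graduate
Texts in Mathematics 10, Springer, 1973.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math.
(2) 57 (1953), 547--560.

\bibitem{Hamb} I. Hambleton, \emph{Two remarks on Wall's D2 problem},
arXiv:1708.08532.

\bibitem{Hatc} A. Hatcher, \emph{Algebraic topology}, Cambridge University
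Press, 2002.

\bibitem{Ivan} S. V. Ivanov, \emph{A six-cell counterexample to Wall's D(2)
problem and its covers}, arXiv:2612.00660.

\bibitem{JiYe} F. Ji and S. Ye, \emph{Partial Euler characteristic, normal
generations and the stable D(2) problem}, arXiv:1503.01987.

\bibitem{JSY} X. Jin, Y. Su and L. Yu, \emph{On homology roses and the
D(2)-problem}, arXiv:1311.1051.

\bibitem{John} F. E. A. Johnson, \emph{Stable modules and the D(2)-problem},
London Math. Soc. Lecture Note Series 301, Cambridge University Press, 2003.

\bibitem{Mann} W. H. Mannan, \emph{Quillen's plus construction and the D(2)
problem}, Algebr. Geom. Topol. 9 (2009), 1399--1411; arXiv:2308.12541.

\bibitem{Miln} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies
51, Princeton University Press, 1963.

\bibitem{Open} OpenAI, \emph{A counterexample to Wall's D(2) problem},
preprint, 6 October 2026, \texttt{github.com/openai/math}.

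\bibitem{Rose} J. Rosenberg, \emph{Algebraic K-theory and its applications},
Graduate Texts in Mathematics 147, Springer, 1994.

\bibitem{Stal} J. R. Stallings, \emph{On torsion-free groups with infinitely
many ends}, Ann. of Math. (2) 88 (1968), 312--334.

\bibitem{Swan} R. G. Swan, \emph{Groups of cohomological dimension one},
J. Algebra 12 (1969), 585--610.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes},
Ann. of Math. (2) 81 (1965), 56--69.

\end{thebibliography}

\end{document}
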